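# Sharp Two-Grid Convergence Factors of Time Multigrid for DG-Discretizations of Arbitrary Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the two-grid spectrum of the time multigrid method of Gander and Neumüller, for every polynomial degree $p$, step size, damping parameter and number of smoothing steps. With their damping parameter and two smoothing steps, the worst convergence factor over all step sizes is exactly $1/4$ if and only if $p\notin\{0,2,4\}$. It is $1/2$ for $p=0$ and at most $1/3$ for $p=2,4$. For $p\ge1$, one smoothing step with any damping parameter in $(0,1]$ gives convergence uniformly in the degree and the step size. All these factors also hold for the initial value problem, uniformly in the number of time steps.

**Key words.** Time parallel methods, multigrid in time, DG-discretizations, Padé approximation

**AMS subject classifications.** 65N55, 65L60, 65F10

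## 1. Introduction

When spatial parallelism is exhausted, an evolution problem can still be parallelized across its time steps, see the survey [6]. Multigrid methods for this purpose go back to Hackbusch [10] and Lubich and Ostermann [13], who coarsen in space. Horton and Vandewalle [12] also coarsen in time, and so do PFASST [3] and MGRIT [4]. Gander and Neumüller [8, 9] combined a damped block Jacobi smoother with standard transfer operators for discontinuous Galerkin (DG) time stepping. For degree $p=0$, one pre- and one post-smoothing step and periodic conditions, they obtained the two-grid factor $1/(2+2\tau+\tau^2)$ for the equation $u'+u=f$. For $1\le p\le5$ they computed the factor numerically and observed that it is roughly halved. The two-grid factors in [9] and [19] are also evaluated numerically, and [2] optimizes the method for backward Euler. Error bounds for the time component on bounded intervals are derived in [7]. Notay [15] proves uniform bounds when only space is coarsened, and Southworth [17] gives tight two-level bounds for parareal and MGRIT.

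We determine here the two-grid factor of the method of [8] for all degrees. The model problem is
$$
u'(t)+\lambda u(t)=f(t),\quad t\in(0,T),\qquad u(0)=u_0,\qquad\lambda>0. \tag{1.1}
$$
The analysis rests on four values of the discrete Green's function, which we estimate uniformly in $p$ in Section 2. Section 3 recalls the algorithm. In Section 4 we reduce the two-grid symbol to an explicit $2\times2$ matrix (Theorem 4.3) and find the sharp factor for the parameters of [8] (Theorem 4.7). We then treat all other parameters (Theorems 4.8 and 4.9) and remove the periodicity assumption (Theorem 4.10). Section 5 contains two examples, and Section 6 states what remains open.

## 2. Discretization

Let $t_n=n\tau$ for $0\le n\le N$, with $N$ even. We use functions that are polynomials of degree at most $p$ on each interval $(t_{n-1},t_n)$.

### 2.1. Linear system

The DG method leads to a system $\mathcal L_\tau u=f$, where
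$$
\langle\mathcal L_\tau u,v\rangle=\sum_{n=1}^N\Big[\int_{t_{n-1}}^{t_n}(u'+\lambda u)v\,dt+\big(u(t_{n-1}^+)-u(t_{n-1}^-)\big)v(t_{n-1}^+)\Big].
$$
Here $u(t_0^-):=0$, since $u_0$ is part of the right-hand side. With $D$ the block diagonal part, we have
$$
\mathcal L_\tau=D-YX,\qquad Xu:=\big(u(t_n^-)\big)_{n=1}^N,\qquad \langle Yj,v\rangle:=\sum_{n=1}^{N-1}j_n\,v(t_n^+).
$$
The stability function $R$ of the scheme is the $(p,p+1)$ Padé approximation of the exponential, and $|R(z)|<1$ for $\Re z<0$, see [8, 11].

### 2.2. General properties

Put $s:=\lambda\tau$, and map a step of length $2\tau$ to $(-1,1)$. Its bilinear form is
$$
\mathcal B(u,v)=\int_{-1}^1(u'+su)v\,dt+u(-1)v(-1)=\int_{-1}^1u(sv-v')\,dt+u(1)v(1),
$$
so that $\mathcal B(u,u)>0$ for real $u\neq0$. Define $G(\cdot,t')\in\mathbb P^p$ by $\mathcal B(G(\cdot,t'),v)=v(t')$ for all $v\in\mathbb P^p$. Reversing time gives $G(t,t')=G(-t',-t)$. We set
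$$
\alpha:=R(-s),\quad \beta:=R(-2s)=G(1,-1),\quad a:=G(0,-1)=G(1,0),\quad b:=G(0,0),
$$
$$
y:=\alpha^2,\qquad h:=1-\alpha,\qquad\gamma:=\beta-y,\qquad\delta:=a-\alpha .
$$
Let $P_k$ be the Legendre polynomials, $\pi_k:=P_k(0)$, and
$$
q_p:=\tfrac12(1+\pi_p^2).
$$
Thus $q_p=\frac12$ for odd $p$, and $q_0=1$, $q_2=\frac58>q_4>q_6>\cdots$.

Degree-independent stability bounds for DG time stepping were proved in [16]. We need explicit constants, and begin with the moments of the exact Green's function.

**Lemma 2.1.** *Let $w_k:=\frac12\big(\pi_k-s\int_0^1e^{-st}P_k\,dt\big)$ and $w_{-1}:=w_0$. Then*
$$
(2k+1)(\pi_k/2-w_k)=s(w_{k-1}-w_{k+1}),\qquad k\ge0, \tag{2.1}
$$
$$
sw_0^2+\sum_{k\ge0}(2k+1)(\pi_k/2-w_k)^2=s/4, \tag{2.2}
$$
*and $0\le 2w_k/\pi_k\le1$ for even $k$.*

*Proof.* Integrating $(2k+1)P_k=(P_{k+1}-P_{k-1})'$ by parts, with $P_{-1}:=1$, gives (2.1). Since $2w_0=e^{-s}$, (2.2) is Parseval's identity for $e^{-st}1_{t>0}$, and the last claim holds for $k=0$.

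For even $k\ge2$, let $F(t):=\pi_k^{-1}\int_0^tP_k$ and $\Lambda:=k(k+1)$. Then $F(0)=F(1)=0$, $F'(0)=1$,
$$
(1-t^2)F''+\Lambda F=0,\qquad 1-2w_k/\pi_k=s^2\int_0^1e^{-st}F\,dt .
$$
We use Sonine's method [18, §7.31]. The function $F^2+(1-t^2)F'^2/\Lambda$ has derivative $-2tF'^2/\Lambda\le0$ on $[0,1]$. Up to its first critical point $t_*$, the function $F$ is concave, so $F(t)\le t$. Beyond that point, $F(t)\le F(t_*)\le t_*$. Hence $s^2\int_0^1e^{-st}F\,dt\le1$.

Next, $C(t):=-\int_t^1F$ satisfies $(1-t^2)C''+2tC'+(\Lambda-2)C=0$. The function $C^2+(1-t^2)F^2/(\Lambda-2)$ has derivative $-6tF^2/(\Lambda-2)\le0$. Therefore $C(t)\ge C(0)=-1/(\Lambda-2)$, that is, $\int_0^tF\ge0$. One more integration by parts shows that $\int_0^1e^{-st}F\,dt\ge0$. ∎

**Lemma 2.2.** *For all $p\ge0$ and $s>0$ we have $0<b\le q_p$, and $b\to q_p$ as $s\to0$. For $p=6$ and $\frac14\le s\le1$ we have $b<0.5374$.*

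*Proof.* Positivity follows from that of $\mathcal B$. For $p=0$ we have $b=1/(1+2s)$, so let $p\ge1$. Write $G(\cdot,0)=\sum_{k\le p}(2k+1)v_kP_k$, and set
$$
\hat w_k:=\pi_k/2-sv_k,\qquad\hat w_{-1}:=\hat w_0,\qquad\hat w_{p+1}:=-\hat w_p .
$$
Testing with $P_{k-1}-P_{k+1}$ for $0\le k<p$, and with $P_{p-1}+P_p$, yields
$$
(2k+1)v_k=\hat w_{k-1}-\hat w_{k+1},\qquad0\le k\le p .
$$
At $s=0$ this gives $b=\sum_k(2k+1)v_k\pi_k=q_p$, which proves the limit.

For $s>0$, the $\hat w_k$ satisfy (2.1) for $k\le p$. After eliminating the odd indices, these equations say that $(\hat w_0,\hat w_2,\dots)$ minimizes
$$
J(\xi):=s\xi_0^2+\sum_{\substack{k\le p\\k\text{ even}}}(2k+1)\Big(\frac{\pi_k}2-\xi_k\Big)^2+\sum_{\substack{k<p\\k\text{ odd}}}\frac{s^2(\xi_{k-1}-\xi_{k+1})^2}{2k+1}+J_p(\xi),
$$
where $J_p=s\xi_p^2$ for even $p$ and $J_p=s^2\xi_{p-1}^2/(2p+1+s)$ for odd $p$. The minimum is $\sum_{k\le p}(2k+1)(\pi_k/2-\hat w_k)\pi_k/2$, and hence
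$$
b=\frac2s\min_\xi J(\xi). \tag{2.3}
$$
Now insert $\xi_k=w_k$. By (2.1), every term of $J$ other than $J_p$ is a term of (2.2). If $p$ is odd, then $w_{p-1}w_{p+1}\le0$, so $J_p$ is at most the term $k=p$ of (2.2), and $b\le\frac12$. If $p$ is even, then $b\le\frac12+2w_p^2\le q_p$.

For $p=6$, take $\xi_k=\pi_k/2$ for $k=2,4,6$ and minimize over $\xi_0$. This gives
$$
b\le q_6+\frac{39s}{512}-\frac{3s(1+s)}{8(3+3s+s^2)} .
$$
On $[0,1]$ the last fraction has slope at least $33/392>39/512$. So the bound decreases there, and at $s=\frac14$ it is below $0.5372$. ∎

Let $m:=p+1$ and $\varepsilon(\sigma):=R(-\sigma)-e^{-\sigma}$, and define $c(\sigma)$ by
$$
\frac1{c(\sigma)}:=\sum_{j=0}^m\frac{m\,(m+j-1)!}{j!\,(m-j)!}\,\sigma^{-j}=1+\frac{m^2}\sigma+\frac{m^2(m^2-1)}{2\sigma^2}+\cdots .
$$
The second formula in the next lemma is the classical Padé remainder. The proof uses the reconstruction of [14].

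**Lemma 2.3.** *We have*
$$
a-e^{-s}=-c(2s)(w_p+w_{p+1}),\qquad \varepsilon(\sigma)=(-1)^pc(\sigma)\frac{\sigma^m}{p!}\int_0^1x^m(1-x)^pe^{-\sigma x}\,dx .
$$

*Proof.* Let $W(t):=\frac12(P_p+P_{p+1})(-t)$. Then $W(-1)=1$, $W(1)=0$, and $-\int_{-1}^1W'v=v(-1)$ for $v\in\mathbb P^p$. With $g:=G(\cdot,-1)$ and $c:=1-g(-1)$, we get $g'+sg=-cW'$. So $U:=g+cW$ solves $U'+sU=scW$ with $U(-1)=1$.

As a polynomial, $U=c\sum_j(-s)^{-j}W^{(j)}$, and evaluation at $-1$ shows that $c=c(2s)$. We also have
$$
U(t)=e^{-s(t+1)}+sc\int_{-1}^te^{-s(t-t')}W(t')\,dt' .
$$
Taking $t=0$ gives the first formula. For the second, take $t=1$, insert $W(1-2x)=\frac{(-1)^p}{p!}\frac{d^p}{dx^p}[x^m(1-x)^p]$, and integrate by parts $p$ times. ∎

**Lemma 2.4.** *Let $p\ge1$. Put $\eta_1:=\frac15$, and $\eta_p:=\frac1{10}\prod_{k=3}^p\frac2{2k-1}$ for $p\ge2$.*

*(i) If $s\ge2$, then $|\alpha|\le\frac16$, $|\beta|\le\frac19$ and $|\delta|\le\frac14$.*

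*(ii) If $s\le2$, then $\frac19\le\alpha<1$, $|\delta|\le\eta_ph^2$ and $|\gamma|\le\min\{\eta_p,\frac1{10}\}h^3$.*

*(iii) If $p=1$, then $b\le(2+y)/6$.*

*Proof. The case $p=1$.* With $Q_1=6+4s+s^2$ and $Q_2=3+4s+2s^2$, we have
$$
\alpha=\frac{6-2s}{Q_1},\quad\beta=\frac{3-2s}{Q_2},\quad b=\frac{3+2s}{2Q_2},\quad\delta=\frac{s^2(3+5s)}{Q_1Q_2},\quad\gamma=-\frac{s^4(21+2s)}{Q_1^2Q_2}.
$$
Hence $\alpha\ge\frac19$ for $s\le2$, and $|\alpha|,|\beta|\le\frac19$ for $s\ge2$. The inequality $\delta\le h^2/5$ holds for all $s$, since it is equivalent to
$$
(s-1)^2(2s^2+7s+20)+3s-2\ge0,
$$
and the left side is at least $20s^2-37s+18>0$. In particular $\delta\le\frac14$. The inequality $|\gamma|\le h^3/10$ is equivalent to $648-72s-42s^2+s^3+20s^4+2s^5\ge0$, which is clear for $s\le2$. Finally,
$$
1-y<1-\beta\le6s(1+s)/Q_2=3-6b,
$$
which gives (iii).

*Bounds for $p\ge2$.* Lemma 2.3 and $(1-x)^p\le e^{-px}$ give $|\varepsilon(\sigma)|\le c(\sigma)\,m\sigma^m/(\sigma+p)^{m+1}$. The factor multiplying $c(\sigma)$ is largest at $\sigma=mp$, where it is below $1/(ep)$. Also $(1+p/\sigma)^{m+1}\ge1+(m^2-1)/\sigma$. These two observations yield
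$$
|\varepsilon(\sigma)|\le\frac{c(\sigma)}5,\qquad|\varepsilon(\sigma)|\le\frac m{\sigma+2m^2-1+3m^2(m^2-1)/(2\sigma)}\le0.08. \tag{2.4}
$$
Let $c_2(\sigma)=\sigma^3/(60+36\sigma+9\sigma^2+\sigma^3)$ be the function $c$ for $p=2$. We have $2/c=B_p+B_{p+1}$, where the Bessel polynomials $B_k=\sum_j\frac{(k+j)!}{j!(k-j)!}\sigma^{-j}$ satisfy $B_{k+1}=2(2k+1)B_k/\sigma+B_{k-1}$. Therefore
$$
c(\sigma)\le10\,\eta_p\,c_2(\sigma)\qquad\text{for }\sigma\le4. \tag{2.5}
$$
The signs in Lemma 2.1 turn (2.1) into
$$
s\big(|w_{k-1}|+|w_{k+1}|\big)=\begin{cases}(2k+1)|w_k|,&k\text{ odd},\\ (2k+1)\big(|\pi_k|/2-|w_k|\big),&k\ge2\text{ even},\end{cases} \tag{2.6}
$$
and show that $w_kw_{k+1}\le0$ for even $k$. Write $\{p,p+1\}=\{k,l\}$, with $k$ even and $l$ odd.

*Proof of (i) for $p\ge2$.* By (2.4), $|R(-\sigma)|\le e^{-4}+0.08<\frac19$ for $\sigma\ge4$. For $2\le\sigma\le4$ we have $|R(-\sigma)|\le e^{-2}+c_2(4)/5<\frac16$. This bounds $\alpha$ and $\beta$.

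With $\sigma=2s$, (2.6) gives $|w_l|\le(2k+1)|\pi_k|/\sigma$ and
$$
w_k^2\le\frac{|\pi_k|}2\cdot\frac{2(2l+1)|w_l|}\sigma\le\Big(\frac{2m|\pi_k|}\sigma\Big)^2 .
$$
So $\sigma|w_p+w_{p+1}|$ is at most $m$ for even $p$, and at most $\frac38(4m+1)$ for odd $p$. Since $c(\sigma)/\sigma\le1/\big(m^2+m\sqrt{2(m^2-1)}\big)$, Lemma 2.3 gives $|a-e^{-s}|\le0.17$. Thus $|\delta|\le0.17+0.08$.

*Proof of (ii) for $p\ge2$.* Here $|w_k|\le\frac14$, and (2.6) gives $|w_l|\le\frac27(\frac14+\frac3{16})=\frac18$. Put $t:=1-e^{-s}\le0.865$ and $x:=1/s\ge\frac12$. Then $1/t\le x+\frac23$, and
$$
\frac1{c_2(2s)}=1+\tfrac92x+9x^2+\tfrac{15}2x^3\ge4\big(x+\tfrac23\big)^3,\qquad\frac1{c_2(s)}=1+9x+36x^2+60x^3\ge\frac3{c_2(2s)} .
$$
By (2.5), $c(2s)\le10\eta_pt^3/4$ and $c(s)\le10\eta_pt^3/12$. Lemma 2.3 and (2.4) now give
$$
|\varepsilon(s)|\le\frac{t^3}{60},\qquad|\delta|\le10\eta_p\Big(\frac3{32}+\frac1{60}\Big)t^3,\qquad|\gamma|\le|\varepsilon(2s)|+2|\varepsilon(s)|\le\frac{10\eta_p}{12}t^3 .
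$$
The first bound implies $\alpha\ge\frac19$ and $h\ge0.987\,t$. The other two then give (ii). ∎

## 3. Multigrid method

We use the algorithm of [8]. The prolongation $\mathcal P$ embeds the DG space with step $2\tau$ into the one with step $\tau$, and the restriction is $\mathcal R=\mathcal P^\top$. Coarse functions do not jump at the odd nodes, so $\mathcal L_{2\tau}=\mathcal R\mathcal L_\tau\mathcal P$. The block Jacobi smoother, the coarse grid correction and the two-grid cycle have the iteration matrices
$$
\mathcal S:=I-\omega D^{-1}\mathcal L_\tau,\qquad\mathcal C:=I-\mathcal P\mathcal L_{2\tau}^{-1}\mathcal R\mathcal L_\tau,\qquad\mathcal M:=\mathcal S^{\nu_2}\mathcal C\mathcal S^{\nu_1}.
$$
Throughout, $\omega\in(0,1]$ and $\nu:=\nu_1+\nu_2\ge1$. The damping parameter that [8] derives from the smoothing factor is
$$
\omega^*:=\frac1{1+\alpha^2}\quad\text{if }\alpha\ge0,\qquad\omega^*:=1\quad\text{if }\alpha<0 .
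$$

## 4. Fourier mode analysis

For $|\zeta|=1$, consider the DG functions on the infinite grid that satisfy $u(t-2\tau)=\zeta u(t)$. They form a space of dimension $2(p+1)$. For $\zeta=e^{-2i\theta}$ this is the space of harmonics of frequency $\theta$ in [8]. All our operators commute with the shift by $2\tau$, and we denote their restrictions to this space by the same letters. We write $\hat{\mathcal M}(\zeta)$ for the restriction of $\mathcal M$, and define the two-grid convergence factor by
$$
\rho:=\max_{|\zeta|=1}\varrho\big(\hat{\mathcal M}(\zeta)\big),
$$
where $\varrho$ is the spectral radius.

### 4.1. Smoothing analysis

On this space, $Xu=(x_0,x_1)^\top:=(u(0^-),u(\tau^-))^\top$, and $Y(j_0,j_1)^\top$ consists of point sources at $0^+$ and $\tau^+$. Let
$$
\vartheta:=(1-\omega)^\nu,\qquad\varphi(x):=\frac{(1-\omega+\omega x)^\nu-\vartheta}x=\sum_{j=1}^\nu\varphi_jx^{j-1}=:A(x^2)+xB(x^2).
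$$
The $\varphi_j$ are nonnegative and sum to $1-\vartheta$. Unless stated otherwise, the polynomials $A$ and $B$ are evaluated at $y\zeta$.

**Lemma 4.1.** *The matrix $\kappa:=XD^{-1}Y$ equals $\alpha\begin{pmatrix}0&\zeta\\1&0\end{pmatrix}$. Moreover $\kappa^2=y\zeta I$, and*
$$
\mathcal S^\nu=\vartheta I+D^{-1}Y\varphi(\kappa)X,\qquad X\mathcal S=\big((1-\omega)I+\omega\kappa\big)X,\qquad\mathcal L_\tau D^{-1}Y=Y(I-\kappa).
$$

*Proof.* The function $D^{-1}Yj$ takes the values $\alpha j_0$ at $\tau^-$ and $\alpha j_1$ at $2\tau^-$. This gives $\kappa$. The identities follow from $\mathcal L_\tau=D-YX$ and $(D^{-1}YX)^k=D^{-1}Y\kappa^{k-1}X$. ∎

### 4.2. Two-grid analysis

Put
$$
d:=1-\beta\zeta,\qquad r:=\frac{1-y\zeta}d=1+\frac{\gamma\zeta}d,\qquad\tilde b:=b+\frac{\delta^2\zeta}d .
$$

**Lemma 4.2.** *Let $T:=-X\mathcal CD^{-1}Y$. In the coordinates $\xi_1=(1-y\zeta)x_0$, $\xi_2=x_1-\alpha x_0$, we have*
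$$
\kappa=\begin{pmatrix}y\zeta&\alpha\zeta(1-y\zeta)\\\alpha&-y\zeta\end{pmatrix},\qquad T=\begin{pmatrix}\gamma\zeta/d&\delta\zeta r\\\delta/d&\tilde b\end{pmatrix},
$$
$$
T\kappa=\begin{pmatrix}y\zeta^2\gamma/d+\alpha\delta\zeta r&\alpha\zeta^2r(\gamma-\alpha\delta)\\ y\zeta\delta/d+\alpha\tilde b&\alpha\delta\zeta r-y\zeta\tilde b\end{pmatrix}.
$$

*Proof.* Let $\mathcal G:=X\mathcal P\mathcal L_{2\tau}^{-1}\mathcal RY$. By Lemma 4.1, $T=(I+\mathcal G)(I-\kappa)-I$.

On $(0,2\tau)$, the coarse function $v=\mathcal L_{2\tau}^{-1}\mathcal RYj$ is driven by the inflow $z:=j_0+v(0^-)$ and by the source $j_1$ at the midpoint. Hence
$$
v(\tau)=az+bj_1,\qquad v(0^-)=\zeta\,v(2\tau^-)=\zeta(\beta z+aj_1).
$$
This gives $z=(j_0+a\zeta j_1)/d$ and $(I+\mathcal G)j=(z,\,az+(1+b)j_1)^\top$.

For $j=(I-\kappa)x=(\xi_1-\alpha\zeta\xi_2,\,\xi_2)^\top$ we obtain $z=(\xi_1+\delta\zeta\xi_2)/d$. The new coordinates of $(I+\mathcal G)j$ are $(1-y\zeta)z$ and $\delta z+(1+b)\xi_2$, which gives $T$. The matrix $\kappa$ follows by substitution, and $T\kappa$ by multiplication. ∎

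**Theorem 4.3 (two-grid spectrum).** *Let $Z:=\vartheta I-T\varphi(\kappa)=\vartheta I-AT-BT\kappa$. For every $p\ge0$,*
$$
\det\big(\mu I-\hat{\mathcal M}(\zeta)\big)=\mu^{p+1}(\mu-\vartheta)^{p-1}\det(\mu I-Z).
$$
*The eigenvalues of $Z$ are $\mu_\pm=\vartheta-\frac12\big(t_1\pm\sqrt{t_1^2-4t_0}\big)$, where*
$$
t_1=A\Big(\frac{\gamma\zeta}d+\tilde b\Big)+B\zeta\Big[y\Big(\frac{\gamma\zeta}d-\tilde b\Big)+2\alpha\delta r\Big],\qquad t_0=\frac{\zeta(b\gamma-\delta^2)}d\,(A^2-y\zeta B^2).
$$

*Proof.* The matrices $\hat{\mathcal M}$ and $\mathcal C\mathcal S^\nu$ have the same characteristic polynomial, and $\mathcal C$ is a projection of rank $p+1$. For $f$ in the range of $\mathcal C$, Lemma 4.1 gives
$$
\mathcal C\mathcal S^\nu f=\vartheta f+\mathcal CD^{-1}Y\varphi(\kappa)Xf,\qquad X\mathcal C\mathcal S^\nu f=ZXf. \tag{4.1}
$$
Sylvester's identity $\det(I-EF)=\det(I-FE)$, applied on this range, yields the factorization. By Lemma 4.2, $t_1$ and $t_0$ are the trace and the determinant of $T\varphi(\kappa)$. ∎

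We first simplify this result for $p=0$.

**Lemma 4.4.** *For $p=0$, the only eigenvalue of $\hat{\mathcal M}(\zeta)$ that can be nonzero is*
$$
\mu=\vartheta+y\zeta B-HA,\qquad H(\zeta):=\beta\,\frac{1+(1-2\alpha)\zeta}{1-\beta\zeta}.
$$
*The Taylor coefficients of $H$ are nonnegative, $H(0)=\beta$ and $H(1)=\alpha$. Moreover,*
$$
\rho\le(1-\omega+\omega\alpha)^\nu-2\min\{\vartheta,\beta\varphi_1\}. \tag{4.2}
$$

*Proof.* Here $a=b=\beta=\alpha/(2-\alpha)$, so $\delta^2=b\gamma$ and $t_0=0$. Lemma 4.2 gives $\operatorname{tr}T=(1+\beta)r-1=H$ and $\operatorname{tr}T\kappa=-y\zeta$. For $k\ge1$, the coefficient of $\zeta^k$ in $H$ is $2\beta^kh^2/(2-\alpha)\ge0$. To obtain (4.2), sum the moduli of the Taylor coefficients of $\mu$, noting that the constant term is $\vartheta-\beta\varphi_1$. ∎

For $p\ge1$ we use the following entrywise bounds, in the coordinates of Lemma 4.2.

**Lemma 4.5.** *Let $p\ge1$ and $\eta:=\eta_p$.*

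*(i) If $s\ge2$, then $|\tilde b-b|\le0.071$, $\|\kappa\|_2\le\frac15$, and*
$$
|T|\le\begin{pmatrix}0.16&0.29\\0.29&0.70\end{pmatrix},\qquad\|T\|_2\le\tfrac56 .
$$

*(ii) If $s\le2$, then $|\tilde b-b|\le\eta^2h^3$. With $\bar b:=b+\eta^2h^3\le0.64$, we have*
$$
|T|\le\begin{pmatrix}h^2/10&1.1\eta h^2\\\eta h&\bar b\end{pmatrix},\qquad|T\kappa|\le\begin{pmatrix}yh^2/10+1.1\eta\alpha h^2&1.1\eta\alpha h^2\\\eta yh+\alpha\bar b&1.1\eta\alpha h^2+y\bar b\end{pmatrix}.
$$

*Proof.* Insert Lemmas 2.2 and 2.4 into Lemma 4.2. In case (i) we have $|d|\ge\frac89$, $|\gamma|\le\frac5{36}$ and $|r|\le\frac{37}{32}$. In case (ii) we have
$$
|d|\ge1-y-|\gamma|\ge h(1+\alpha-h^2/10)\ge h,\qquad|r|\le1.1,\qquad|\gamma|+\alpha|\delta|\le\eta h^2 .
$$
∎

**Corollary 4.6 (small time steps).** *We have*
$$
\lim_{s\to0}\rho=\max\Big\{\vartheta,\ \max_{|\zeta|=1}\big|\vartheta-q_p\big(A(\zeta)-\zeta B(\zeta)\big)\big|\Big\},
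$$
*where the first entry is omitted for $p=0$. For $\nu=2$ and $\omega=\frac12$, the limit is $\frac12$ if $p=0$ and $\frac14$ if $p\ge1$. For $\nu=2$, its minimum over $\omega$ is*
$$
\frac19\ \text{ at }\ \omega=\frac13\quad(p=0),\qquad\frac{q_p}{2+q_p}\ \text{ at }\ \omega=1-\sqrt{\frac{q_p}{2+q_p}}\quad(p\ge1).
$$

*Proof.* Uniformly in $\zeta$, we have $H\to1$ for $p=0$ and $T\to\operatorname{diag}(0,q_p)$ for $p\ge1$. This gives the limit.

For $\nu=2$, put $t=1-\omega$ and $q=q_p$. The first entry is $t^2$. The second entry is
$$
|t^2-2qt(1-t)|+q(1-t)^2\ \ge\ q-(1+q)t^2,
$$
with equality for $t\le2q/(1+2q)$. For $p\ge1$, the optimum is where $q-(1+q)t^2=t^2$, and this point lies in the range of equality. For $p=0$, the second entry is $1-2t^2$ for $t\le\frac23$ and $(2t-1)^2$ for $t\ge\frac23$. ∎

We can now determine the worst case over all step sizes. For $\chi>0$, let
$$
\|K\|_\chi:=\max\big\{|K_{11}|+|K_{12}|/\chi,\ \chi|K_{21}|+|K_{22}|\big\}.
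$$
This is the operator norm induced by a weighted maximum norm, so it bounds the spectral radius.

**Theorem 4.7 (sharp convergence factor).** *Let $\nu_1+\nu_2=2$. For $\omega=\omega^*$,*
$$
\sup_{s>0}\rho=\tfrac12\quad(p=0),\qquad\tfrac14<\sup_{s>0}\rho\le\tfrac13\quad(p=2,4),\qquad\sup_{s>0}\rho=\tfrac14\quad(\text{all other }p).
$$
*For the fixed parameter $\omega=\frac12$, we have $\rho\le\frac12$ for all $p$ and $s$.*

*Proof.* Since $\omega^*\to\frac12$ as $s\to0$, Corollary 4.6 gives the lower bounds $\frac12$ and $\frac14$. The strict inequality for $p=2,4$ is verified in Section 5. We prove the upper bounds. As $\vartheta\le\frac14$, it suffices for $p\ge1$ to bound $\varrho(Z)$.

*Step 1: $p=0$.* For $\omega=\omega^*$, (4.2) gives $\rho\le y(1+2\alpha-y)/(1+y)^2$. This is at most $\frac12$, because $4\alpha^3\le1+3\alpha^4$. For $\omega=\frac12$, it gives $\rho\le(1+\alpha)^2/4-\min\{\frac12,\beta\}$. This is at most $\frac12$, because $\beta\ge\alpha/2$.

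*Step 2: $p\ge1$, $\omega=\omega^*$, $s\ge2$.* Here $1-\omega\le y\le\frac1{36}$, so $\|Z\|_2\le y^2+\frac56(2y+\frac15)<\frac14$.

*Step 3: $p\ge1$, $\omega=\omega^*$, $s\le2$.* Now $K:=(1+y)^2Z=y^2I-2yT-T\kappa$, and
$$
K_{22}=y^2-y\tilde b(2-\zeta)-\alpha\delta\zeta r .
$$
We have $|y-b(2-\zeta)|\le\max\{y,3b-y\}$. With $\chi:=2.2\,\eta h$, Lemma 4.5(ii) therefore gives
$$
|K_{11}|+|K_{12}|/\chi\le y^2+\alpha h\,(0.72+1.08\alpha-0.3\alpha^2), \tag{4.3}
$$
$$
\chi|K_{21}|+|K_{22}|\le\max\{y^2,\ y(3b-y)\}+E, \tag{4.4}
$$
where
$$
E:=\eta\alpha h\,\big(1.1h+2.2b+3\eta\alpha h^2+6.6\eta\alpha h+2.2\eta^2h^3\big).
$$
Either $\eta\le\frac15$ and $b\le\frac12$, or $\eta\le\frac1{10}$ and $b\le\frac58$. Using $\alpha h\le\frac14$ and $\alpha h^2\le\frac4{27}$, we find in both cases
$$
E\le0.57\,\eta,\qquad E\le0.6\,\alpha h .
$$
We compare (4.3) and (4.4) with $(1+y)^2/4=y^2+h(1+\alpha)(1+3\alpha^2)/4$. This number exceeds the right side of (4.3) by
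$$
h\big[(\alpha-\tfrac12)^2(1.05\alpha+0.72)+0.07-0.0125\alpha\big]>0 .
$$
It also exceeds $y^2+E$, since $(1+\alpha)(1+3\alpha^2)\ge4\alpha$. So $\varrho(Z)\le\frac14$ whenever
$$
\Phi:=\tfrac14\big(1+2y+5y^2-12by\big)\ge0.57\,\eta .
$$
The table verifies this condition, using Lemmas 2.2 and 2.4.

| Case | Information used | $\Phi\ge$ | $0.57\eta\le$ |
|---|---|---|---|
| $p=1$ | $b\le(2+y)/6$ | $1/6$ | $0.114$ |
| $p\ge3$ odd | $b\le1/2$ | $1/20$ | $0.023$ |
| $p\ge8$ even | $b\le q_8<0.5374$ | $0.0026$ | $0.0003$ |
| $p=6$, $\frac14\le s\le1$ | $b<0.5374$ | $0.0026$ | $0.0003$ |
| $p=6$, other $s$ | $b<0.549$, $y\notin[0.25,0.6]$ | $0.01$ | $0.0003$ |

The restriction on $y$ in the last row follows from $0\le\varepsilon(s)\le0.08$.

For $p=2,4$ we have $b\le\frac58$ and $E\le0.057$. Since $(1+y)^2/3-y(\frac{15}8-y)\ge0.059$ for all $y$, we get $\varrho(Z)\le\frac13$.

*Step 4: $p\ge1$, $\omega=\frac12$.* Here $4Z=I-2T-T\kappa$. For $s\ge2$,
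$$
|I-2T|\le\begin{pmatrix}1.32&0.58\\0.58&1.15\end{pmatrix},\qquad\text{so}\qquad\|4Z\|_2\le1.83+\tfrac16<2 .
$$
For $s\le2$, we use $|1-b(2-y\zeta)|\le|1-2b|+b\le1$ and Lemma 4.5(ii) to obtain
$$
|4Z|\le\begin{pmatrix}1.24&0.48\\0.67&1.16\end{pmatrix}.
$$
Both row sums are below $2$. ∎

Uniform convergence does not depend on these particular parameters.

**Theorem 4.8 (all parameters).** *For all $p\ge1$, $s>0$, $\omega\in(0,1]$ and $\nu\ge1$,*
$$
\rho\le1-\tfrac16\big(1-(1-\omega)^\nu\big).
$$
*For $p=0$ and any $\nu\ge1$, we have $\sup_s\rho<1$ if and only if $\omega<1$.*

*Proof.* Let $p\ge1$. We have $Z=\vartheta I-\sum_j\varphi_jT\kappa^{j-1}$ and $\kappa^2=y\zeta I$. So it suffices to find an operator norm in which both $T$ and $T\kappa$ are bounded by $\frac56$. For $s\ge2$, the spectral norm has this property. For $s\le2$, Lemma 4.5(ii) gives $\|T\|_{h/2}\le0.74$ and $\|T\kappa\|_{h/2}\le0.68$.

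Let $p=0$. For $\omega<1$, the bound (4.2) is continuous in $\alpha\in[0,1]$ and less than $1$ at every point. For $\omega=1$, Corollary 4.6 gives $\lim_{s\to0}\rho=1$. ∎

**Theorem 4.9 (many smoothing steps).** *For fixed $\omega\in(0,1)$,*
$$
\sup_{s>0}\rho=\frac{q_p}{2\sqrt{e\,\omega(1-\omega)\,\nu}}+O(\nu^{-1}),
$$
*where the implied constant depends only on $\omega$.*

*Proof.* Let $\Gamma:=\max_{|\zeta|=1}|A(\zeta)-\zeta B(\zeta)|$. With $x^2=\zeta$ and $\Re x\ge0$,
$$
A(\zeta)-\zeta B(\zeta)=\tfrac12\big[(1-x)\varphi(x)+(1+x)\varphi(-x)\big].
$$
The second term is exponentially small in $\nu$. Up to $O(\vartheta)$, the first term contributes the modulus $t(1-4\omega(1-\omega)t^2)^{\nu/2}$, where $t=|1-x|/2$. Maximizing over $t$ gives $\Gamma=(4e\,\omega(1-\omega)\nu)^{-1/2}+O(\nu^{-3/2})$. By Corollary 4.6, it remains to show that $\rho\le q_p\Gamma+O(\nu^{-1})$.

For $s\ge2$, $\rho$ is exponentially small by (4.2) and Lemma 4.5(i). For $s\le2$ we have $\alpha\ge\frac19$, and hence $|A|+|B|=O(e^{-\omega\nu h})$.

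If $p=0$, then $|1-H|\le1+\alpha-2\beta\le3h$, so $\mu=-(A-y\zeta B)+O(\nu^{-1})$. If $p\ge1$, Lemmas 4.2 and 4.5(ii) give
$$
Z_{11},Z_{12}=O(\nu^{-2}),\qquad Z_{21}=O(1),\qquad Z_{22}=-b(A-y\zeta B)+O(\nu^{-2}).
$$
Thus $\varrho(Z)\le b\,|A-y\zeta B|+O(\nu^{-1})$. We conclude with $b\le q_p$ and the maximum principle $|A-y\zeta B|\le\Gamma$. ∎

### 4.3. The initial value problem

Let $\mathcal M_N$ be the two-grid iteration matrix for (1.1) with $N$ time steps. As in other analyses of time parallel methods [5, 17], we use its Toeplitz structure.

We need two standard facts [1]. Let $F$ be a matrix function that is analytic near the closed unit disc. First, the lower triangular block Toeplitz matrices built from its Taylor coefficients depend multiplicatively on $F$. Second, the supremum of their spectral norms over all sizes equals $\max_{|\zeta|=1}\|F(\zeta)\|_2$.

**Theorem 4.10.** *For all parameters,*
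$$
\lim_{k\to\infty}\Big(\sup_N\|\mathcal M_N^k\|_2\Big)^{1/k}=\rho .
$$
*Let $x^k\in\mathbb R^N$ contain the errors at the points $t_n^-$ after $k$ cycles, and let $\tilde x$ contain these errors after the first coarse grid correction. Then, for every $N$, $p$ and $\tau$,*
$$
\|x^{k+1}\|_2\le\big(\rho^k+3k\rho^{k-1}\big)\|\tilde x\|_2,\qquad k\ge1 .
$$

*Proof.* Group the unknowns by coarse steps. Then $\mathcal M_N$ is lower triangular block Toeplitz with symbol $\hat{\mathcal M}(\zeta)$, whose only possible finite pole is $1/\beta$. The first claim is now Gelfand's formula in the algebra of continuous matrix functions on the unit circle.

The identities of Lemma 4.1 and (4.1) also hold for the finite matrices. So $x^{k+1}$ is obtained from $\tilde x$ by a lower triangular block Toeplitz matrix. On the unit circle, its symbol is unitarily similar to $((1-\omega)I+\omega\kappa)^{\nu_2}Z^k$, written in the coordinates $(x_0,x_1)$. The first factor has norm at most $1$. For $p=0$ we may replace $Z$ by the scalar $\mu$ of Lemma 4.4, which proves the claim.

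For $p\ge1$, Lemma 4.5 gives $\|T\|_2\le\frac56$ also in the coordinates $(x_0,x_1-\alpha x_0)$, since this rescaling only interchanges the moduli of the off-diagonal entries. The change to $(x_0,x_1)$ has condition number below $3$, so $\|Z\|_2\le3$ in these coordinates. Finally $\varrho(Z)\le\rho$, and the Schur form of the $2\times2$ matrix $Z$ gives $\|Z^k\|_2\le\rho^k+3k\rho^{k-1}$. ∎

**Remark 4.11.** Consider $M_hu'+K_hu=f$ with symmetric positive definite matrices $M_h$ and $K_h$. Use coarsening in time only, exact block solves, $\omega=\frac12$ and $\nu_1=\nu_2=1$, as in the semi-coarsening analysis of [9]. Simultaneous diagonalization and Theorems 4.7 and 4.10 give
$$
\|x^{k+1}\|\le(1+6k)\,2^{-k}\|\tilde x\|,\qquad\|x\|^2:=\sum_nx_n^\top M_hx_n .
$$
This holds for every degree, every step size and every such spatial discretization.

## 5. Numerical examples

The first example completes the proof of Theorem 4.7. We evaluate $K=(1+y)^2Z$ for $\nu=2$, $\omega=\omega^*$, $s=\frac13$ and $\zeta=-1$. For $p=2$ and $p=4$ we have $\alpha=0.71653\ldots$ and $(1+y)^2=2.2904\ldots$.

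For $p=2$, with $\sigma=2s$ and $Q=60+36\sigma+9\sigma^2+\sigma^3$, we have
$$
a=\frac{60+6\sigma-\frac32\sigma^2}Q=0.71728\ldots,\qquad b=\frac{\frac{75}2+18\sigma+\frac94\sigma^2}Q=0.57193\ldots,\qquad|\gamma|<10^{-5}.
$$
For $p=4$, Lemma 2.3 and (2.4) give $|\gamma|,|\delta|<10^{-5}$. The minimizer in (2.3) solves
$$
37\xi_0-\xi_2=\tfrac{27}2,\qquad7\xi_0-955\xi_2+3\xi_4=\tfrac{945}4,\qquad589\xi_4-\xi_2=\tfrac{1701}{16},
$$
which gives $b=0.54388\ldots$. With entrywise errors below $10^{-4}$,
$$
K=\begin{pmatrix}0.2641&0.0012\\-0.4101&-0.6168\end{pmatrix}\quad(p=2),\qquad K=\begin{pmatrix}0.2636&0.0000\\-0.3897&-0.5741\end{pmatrix}\quad(p=4).
$$
So $Z$ has an eigenvalue below $-0.268$ for $p=2$, and one below $-0.2505$ for $p=4$. In both cases $\rho>\frac14$.

The second example shows that Theorem 4.8 does not extend to the V-cycle. Take $p=0$, $N=4$, three levels, $\nu_1=1$ and $\nu_2=0$, and first let $\lambda=0$ and $\omega=1$.

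Smoothing maps the error $(e_1,e_2,e_3,e_4)$ to $(0,e_1,e_2,e_3)$, so the error on the middle level is $(e_1,e_3)$. Smoothing there, followed by the exact coarsest correction, leaves $(-e_1,0)$. The correction subtracted from the first fine entry is therefore $2e_1$. So the first row of the iteration matrix is $(-2,0,0,0)$, and $-2$ is an eigenvalue. By continuity, this V-cycle also diverges for small $\lambda\tau>0$ and $\omega<1$ close to $1$, although the two-grid cycle converges uniformly for such $\omega$.

## 6. Conclusions

The two-grid spectrum of the time multigrid method is given by one quadratic equation, whatever the polynomial degree. This explains the halving of the convergence factor observed in [8], identifies the two exceptional degrees, and shows that the Fourier prediction is exact for the initial value problem. It also shows that the damping parameter that is optimal for smoothing is not optimal for the cycle: for odd degrees and small steps, $\omega=1-1/\sqrt5$ improves the factor from $\frac14$ to $\frac15$.

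We have not determined the exact suprema for $p=2,4$, and we do not claim that the constant $\frac16$ in Theorem 4.8 is optimal. Our convergence theorems concern two grids. They do not decide whether the V-cycle with $\omega=\omega^*$ and $\nu_1=\nu_2=1$ converges uniformly in the number of levels. The second example shows that this cannot be deduced from two-grid convergence alone.

## References

[1] A. Böttcher and B. Silbermann. *Introduction to Large Truncated Toeplitz Matrices*. Springer, 1999.

[2] B. Chaudet-Dumas, M. J. Gander, and A. Pogoželskytė. An optimized space-time multigrid algorithm for parabolic PDEs. arXiv:2302.13881, 2023.

[3] M. Emmett and M. L. Minion. Toward an efficient parallel in time method for partial differential equations. *Commun. Appl. Math. Comput. Sci.*, 7:105–132, 2012.

[4] R. D. Falgout, S. Friedhoff, T. V. Kolev, S. P. MacLachlan, and J. B. Schroder. Parallel time integration with multigrid. *SIAM J. Sci. Comput.*, 36, 2014.

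[5] S. Friedhoff and S. MacLachlan. A generalized predictive analysis tool for multigrid methods. *Numer. Linear Algebra Appl.*, 22, 2015.

[6] M. J. Gander. 50 years of time parallel time integration. In *Multiple Shooting and Time Domain Decomposition Methods*. Springer, 2015.

[7] M. J. Gander, T. Lunet, D. Ruprecht, and R. Speck. A unified analysis framework for iterative parallel-in-time algorithms. arXiv:2203.16069, 2022.

[8] M. J. Gander and M. Neumüller. Analysis of a time multigrid algorithm for DG-discretizations in time. arXiv:1409.5254, 2014.

[9] M. J. Gander and M. Neumüller. Analysis of a new space-time parallel multigrid algorithm for parabolic problems. *SIAM J. Sci. Comput.*, 38, 2016. arXiv:1411.0519.

[10] W. Hackbusch. Parabolic multi-grid methods. In *Computing Methods in Applied Sciences and Engineering VI*, pages 189–197. North-Holland, 1984.

[11] E. Hairer and G. Wanner. *Solving Ordinary Differential Equations II*. Springer, 2010.

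[12] G. Horton and S. Vandewalle. A space-time multigrid method for parabolic partial differential equations. *SIAM J. Sci. Comput.*, 16:848–864, 1995.

[13] C. Lubich and A. Ostermann. Multi-grid dynamic iteration for parabolic equations. *BIT*, 27:216–234, 1987.

[14] C. Makridakis and R. H. Nochetto. A posteriori error analysis for higher order dissipative methods for evolution problems. *Numer. Math.*, 104, 2006.

[15] Y. Notay. Rigorous convergence proof of space-time multigrid with coarsening in space. *Numer. Algorithms*, 89:675–699, 2022.

[16] L. Schmutz and T. P. Wihler. The variable-order discontinuous Galerkin time stepping scheme for parabolic evolution problems is uniformly $L^\infty$-stable. arXiv:1711.09650, 2017.

[17] B. S. Southworth. Necessary conditions and tight two-level convergence bounds for parareal and multigrid reduction in time. arXiv:1810.07292, 2018.

[18] G. Szegő. *Orthogonal Polynomials*. American Mathematical Society, 4th edition, 1975.

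[19] L. M. Versbach, P. Birken, V. Linders, and G. Gassner. Local Fourier analysis of a space-time multigrid method for DG-SEM for the linear advection equation. arXiv:2112.03115, 2021.
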